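\documentclass{amsart}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dell}{del}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Nor}{Nor}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ques}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[The Volume Product of Polytopes and the Tiling Numbers]{The Maximal Volume Product of Polytopes with Many Vertices and a Sharp Inequality between the Tiling and Triangulation Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, as $N\to\infty$, the largest Mahler volume product of a polytope in $\R^n$ with $N$ vertices equals $\big(1-(\ln n+O(1))N^{-\frac{2}{n-1}}\big)$ times that of the Euclidean ball. Consequently, random inscribed polytopes are asymptotically optimal for this problem as the dimension grows.

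We also prove an explicit inequality $\divv_{n-1}\le c_n\dell_{n-1}$ between the Dirichlet--Voronoi tiling number and the Delone triangulation number. It holds in every dimension, it is an equality for $n=2,3$, and its constant is within $O(1/n)$ of the best possible one. Both results come from a single integral identity relating faces of consecutive dimensions.
\end{abstract}

\maketitle

\section{Introduction and main results}

A polytope with few vertices cannot be a ball, so it must lose something in every inequality for which balls or ellipsoids are the only extremizers. Measuring this loss is a basic problem in the theory of polytopal approximation. In high dimensions, good competitors are usually produced by random sampling, and one would like to know whether anything does better.

This paper treats the Blaschke--Santal\'o inequality. For a convex body $K\subset\R^n$ and an interior point $z$, let $K^z=(K-z)^\circ$. Define the \emph{Santal\'o deficit} by
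\[
\Delta(K):=1-\frac{|K|\,\min_z|K^z|}{|B_n|^2},
\]
where $|\cdot|$ is volume and $B_n$ is the Euclidean unit ball. It is affine invariant and nonnegative, and it vanishes only on ellipsoids \cite{Santalo,Petty}. Set
\[
\Delta(n,N):=\inf\{\Delta(P):\ P\subset\R^n\text{ is an $n$-polytope with at most $N$ vertices}\}.
\]
Hoehner and Kur \cite{HK} bounded $\Delta(n,N)$ from above by $(1.5\ln n+O(1))N^{-\frac{2}{n-1}}$ for large $N$. Our first theorem finds the correct coefficient up to an additive absolute constant. Its main content is the lower bound, which places no condition on the position of the vertices.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for every $n\ge2$,
\[
\ln n-C\ \le\ \liminf_{N\to\infty}N^{\frac2{n-1}}\Delta(n,N)\ \le\ \limsup_{N\to\infty}N^{\frac2{n-1}}\Delta(n,N)\ \le\ \ln n+C .
\]
\end{theorem}

The upper bound is attained by the simplest random model.

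\begin{corollary}\label{cor:random}
Let $P_{n,N}$ be the convex hull of $N$ independent uniform points of $\Sp$. Then
\[
\limsup_{N\to\infty}\frac{\E[\Delta(P_{n,N})]}{\Delta(n,N)}\le 1+\frac{C}{\ln n}.
\]
\end{corollary}

Our second theorem compares an inscribed polytope with the circumscribed polytope that touches the sphere at the same points. With $H_m=1+\frac12+\dots+\frac1m$, put
\[
c_n:=\frac{n+1}{n(n-1)}\sum_{k=1}^{n-1}\frac{k}{k+2}=\frac{(n+1)(n+2-2H_{n+1})}{n(n-1)} .
\]

\begin{theorem}\label{thm:ratio}
Let $n\geq 2$, and let $(P_i)$ be any sequence of polytopes with vertices on $\Sp$ that converges to $B_n$. Then
\[
\limsup_{i\to\infty}\frac{|P_i^\circ\setminus B_n|}{|B_n\setminus P_i|}\le c_n .
\]
\end{theorem}

This has a consequence for the two constants that govern best volume approximation of smooth convex bodies. For the ball, Gruber's theorem \cite{Gruber} reads
\begin{align}
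\lim_{N\to\infty}N^{\frac2{n-1}}\min_{P\supset B_n,\ \le N\text{ facets}}|P\setminus B_n|&=\tfrac12\divv_{n-1}|\partial B_n|^{\frac{n+1}{n-1}},\label{eq:div}\\
\lim_{N\to\infty}N^{\frac2{n-1}}\min_{P\subset B_n,\ \le N\text{ vertices}}|B_n\setminus P|&=\tfrac12\dell_{n-1}|\partial B_n|^{\frac{n+1}{n-1}}.\label{eq:del}
\end{align}

\begin{corollary}\label{cor:deldiv}
For every $n\ge2$,
\[
c_n-\frac Cn\ \le\ \frac{\divv_{n-1}}{\dell_{n-1}}\ \le\ c_n .
\]
The upper bound is an equality for $n=2$ and $n=3$.
\end{corollary}

The logarithm in Theorem \ref{thm:main} is a harmonic sum over the dimensions of the faces. We show that, for $1\ll k\ll n$, the $k$-dimensional faces cost about $\frac1kN^{-\frac2{n-1}}$, and that these costs add up.

\section{Prior work}

\subsection{The volume product of polytopes}
In the plane, affinely regular polygons maximize the volume product for a given number of vertices, by a theorem of Meyer and Reisner \cite{MR}. Alexander, Fradelizi and Zvavitch \cite{AFZ} studied the problem in $\R^n$ and proved that the maximizers are simplicial. The closest predecessor of Theorem \ref{thm:main} is the random construction in \cite{HK}. Our upper bound follows the same route, through M\"uller's formula \cite{Muller}, with a more precise expansion.

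In the opposite direction, the stability theorem of B\"or\"oczky \cite{Boroczky} shows that polytopes with $N$ vertices have a quantifiable deficit, but it does not give the order $N^{-\frac2{n-1}}$. We know of no published lower bound that matches the random construction.

\subsection{Tiling and triangulation numbers}
The known exact values are $\divv_1=\frac1{12}$, $\dell_1=\frac16$, $\divv_2=\frac5{18\sqrt3}$ and $\dell_2=\frac1{2\sqrt3}$; see \cite{Gruber,HK} for their history. Zador \cite{Zador} and Mankiewicz and Sch\"utt \cite{MS} showed that $\divv_{n-1}$ and $\dell_{n-1}$, respectively, are asymptotic to $n/(2\pi e)$. The refinement
\begin{equation}\label{eq:HK}
\divv_{n-1}=(2\pi e)^{-1}(n+\ln n)+O(1)
\end{equation}
is proved in \cite{HK}. These results estimate the two numbers separately. Theorem \ref{thm:ratio} instead compares the two errors for each configuration of points.

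Comparison with the regular simplex is an old idea. It underlies the packing bound of Rogers \cite{Rogers}, the covering bound of Coxeter, Few and Rogers \cite{CFR}, and the quantization bound conjectured by Conway and Sloane \cite{CS}. It was applied to top-dimensional Delone simplices by Chen \cite{Chen}, and recently by Gorodzha, Hoehner and Kur \cite{GHK} in the approximation problem without containment. Here we use an elementary second moment inequality on the faces of every dimension. The identity that ties them together is a polyhedral form of Minkowski's integral formulas (see \cite{Schneider}).

\section{Discussion: How close to optimal are random polytopes?}

Let $\gamma$ denote Euler's constant. The table lists bounds on the limiting values of $N^{\frac2{n-1}}\Delta$, omitting terms that tend to zero with the dimension.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Class of polytopes & Bound & Source\\ \hline
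Arbitrary & $\ge \ln n-C$ & Theorem \ref{thm:main}\\ \hline
Vertices on the sphere, converging to $B_n$ & $\ge \ln n+\gamma-2$ & Theorem \ref{thm:ratio}, \eqref{eq:del}, \eqref{eq:cn}\\ \hline
Random, in expectation & $\le \ln n+\gamma-1$ & \eqref{eq:upper}\\ \hline
\end{tabular}
\end{center}

The results have clear limits. We determine neither the additive constant nor the existence of the limit in Theorem \ref{thm:main}, and $N$ tends to infinity with $n$ fixed. The paper also falls short of two harder problems about the optimality of random configurations. It does not decide whether the thinnest ball covering of $\R^n$ has density of order $n$ or $n\ln n$. Nor does it prove the Conway--Sloane conjecture, which asks for a \emph{lower} bound on $\divv_{n-1}$.

\begin{ques}
Do both the lower and the upper limit in Theorem \ref{thm:main} equal $\ln n+\gamma-1$, up to an error that tends to zero as $n\to\infty$?
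\end{ques}

\subsection*{Background and notation}
Throughout, $d:=n-1$, and $\sigma$ is the uniform probability measure on $\Sp$. We write
\[
\lambda_n:=\left(\frac{|\partial B_n|}{|B_{n-1}|}\right)^{2/d},\qquad\text{so that}\qquad 1\le\lambda_n= 1+O\Big(\frac{\ln n}{n}\Big).
\]
The support and radial functions of $K$ are $h_K$ and $\rho_K$. If $0$ is interior to $K$, then $|K|=|B_n|\int\rho_K^n\,d\sigma$ and $|K^\circ|=|B_n|\int h_K^{-n}\,d\sigma$. The letter $C$ and the symbol $O(\cdot)$ involve only absolute constants. The symbol $o(\cdot)$ refers to a sequence of polytopes in a \emph{fixed} dimension.

Let $P$ be an $n$-polytope and let $F$ be a $k$-face, $0\le k\le d$. Denote by $L_F$ the linear subspace parallel to $F$, by $c_F$ the point of the affine hull of $F$ nearest to $0$, and by $\nu(F)$ the set of unit vectors in the normal cone of $F$. Thus $c_F\in L_F^\perp$, and $\nu(F)$ is a $(d-k)$-dimensional spherical polytope in $L_F^\perp$. On $\Nor(P):=\bigcup_F F\times\nu(F)$ define the normalized support measures
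\[
\int f\,d\Theta_k:=\frac{1}{|\partial B_n|\binom dk}\sum_{\dim F=k}\int_F\int_{\nu(F)}f(y,u)\,du\,dy,\qquad 0\le k\le d .
\]
The $u$-marginal of $\Theta_0$ is $\sigma$. The $y$-marginal of $\Theta_d$ is surface area on $\partial P$ divided by $|\partial B_n|$. On $F\times\nu(F)$ put
\[
h:=\langle y,u\rangle=h_P(u),\qquad \xi:=c_F-hu,\qquad \eta:=y-c_F .
\]
The decomposition $y=hu+\xi+\eta$ is orthogonal, so $|\xi|^2+|\eta|^2=|y|^2-h^2$. Finally, let
\[
X_k:=\int|\xi|^2\,d\Theta_k,\quad Y_k:=\int|\eta|^2\,d\Theta_k,\quad W_k:=X_k+Y_k,\quad W:=\sum_{k=0}^dW_k .
\]
Note that $X_d=Y_0=0$ and $X_0=\int|\nabla h_P|^2\,d\sigma$, where $\nabla$ is the spherical gradient.

\section{Auxiliary lemmas}

For a Lipschitz function $f$ on $\Nor(P)$, let $D_\xi f$ be its derivative with respect to $u\in\nu(F)$ along $\xi$. Let $D_\eta f$ be its derivative with respect to $y\in F$ along $\eta$.

\begin{lemma}\label{lem:identity}
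For every such $f$ and every $0\le k\le d-1$,
\begin{equation}\label{eq:identity}
\int\Big(hf-\frac{D_\xi f}{d-k}\Big)\,d\Theta_k=\int\Big(f+\frac{D_\eta f}{k+1}\Big)\,d\Theta_{k+1}.
\end{equation}
\end{lemma}

\begin{proof}
For a $k$-face $F$ contained in a $(k+1)$-face $G$, let $e\in L_G\cap L_F^\perp$ be the unit vector that points out of $G$ along $F$. Set
\[
I(F,G):=\langle c_F,e\rangle\int_F\int_{\nu(G)}f\,du\,dy .
\]
On $\nu(F)$, the field $\xi$ is the gradient of the linear function $h=\langle c_F,u\rangle$, so its divergence is $-(d-k)h$. The facets of $\nu(F)$ are the sets $\nu(G)$ with $G\supset F$. Along $\nu(G)$ the outer conormal is $-e$, and $\langle\xi,e\rangle=\langle c_F,e\rangle$. The divergence theorem for $-f\xi$ therefore gives
\[
\int_F\int_{\nu(F)}\big((d-k)hf-D_\xi f\big)\,du\,dy=\sum_{G\supset F}I(F,G).
\]
On $G$, the field $y-c_G$ has divergence $k+1$, and $\langle y-c_G,e\rangle=\langle c_F,e\rangle$ for $y\in F$. Hence
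\[
\int_G\int_{\nu(G)}\big((k+1)f+D_\eta f\big)\,du\,dy=\sum_{F\subset G}I(F,G).
\]
Sum over $F$ and over $G$, respectively, and use $\binom dk(d-k)=\binom d{k+1}(k+1)$.
\end{proof}

\begin{lemma}\label{lem:volume}
For every $n$-polytope $P$ with $0$ in its interior,
\[
\frac{|P|}{|B_n|}=\int h_P^n\,d\sigma-\sum_{k=0}^{d-1}\int h^{d-k-1}|\xi|^2\,d\Theta_k .
\]
\end{lemma}

\begin{proof}
We have $D_\xi h=|\xi|^2$ and $D_\eta h=0$. With $f=h^{d-k}$, identity \eqref{eq:identity} becomes
\[
\int h^{n-k}\,d\Theta_k-\int h^{d-k-1}|\xi|^2\,d\Theta_k=\int h^{n-k-1}\,d\Theta_{k+1}.
\]
These equations telescope, and $\int h\,d\Theta_d=|P|/|B_n|$.
\end{proof}

Suppose now that $P$ runs through a sequence converging to $B_n$ in the Hausdorff metric. Then $h\to1$ and $|y|\to1$ uniformly on $\Nor(P)$. Hence $|y-u|\to0$ uniformly as well. Taking $f=1$ in \eqref{eq:identity} shows that each $\Theta_k$ has total mass $1+o(1)$, and so $W\to0$. Lemma \ref{lem:volume} gives
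\begin{equation}\label{eq:gap}
\int(h_P^n-\rho_P^n)\,d\sigma=\sum_kX_k+o(W).
\end{equation}

\begin{lemma}\label{lem:balance}
Let $P\to B_n$, and write $a_k=k+1$ and $b_k=n-k$. Then
\begin{align}
\sum_kX_k&=\sum_kY_k+o(W),\label{eq:bal1}\\
\sum_kb_k(b_k+1)X_k&=\sum_k\big(b_k(b_k+1)+2a_kb_k\big)Y_k+o(W).\label{eq:bal2}
\end{align}
\end{lemma}

\begin{proof}
Take $f=|y|^2-h^2$, for which $D_\xi f=-2h|\xi|^2$ and $D_\eta f=2|\eta|^2$. Since $h=1+o(1)$, identity \eqref{eq:identity} yields
\begin{equation}\label{eq:rec}
W_k-W_{k+1}+\frac{2X_k}{d-k}-\frac{2Y_{k+1}}{k+1}=o(W),\qquad 0\le k\le d-1 .
\end{equation}
Multiply by $(k+1)(d-k)$ and sum. The result is
\[
\sum_k\big((d-2k)W_k+2a_kX_k-2b_kY_k\big)=(d+2)\sum_k(X_k-Y_k)=o(W).
\]
Next, multiply \eqref{eq:rec} by $(k+1)(d-k)(d-k+1)$ and sum. This gives
\[
\sum_k\Big(b_k(b_k+1-2a_k)W_k+2a_kb_kX_k-2b_k(b_k+1)Y_k\Big)=o(W),
\]
which is \eqref{eq:bal2}.
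\end{proof}

The next lemma is the only place where we use that the faces are simplices.

\begin{lemma}\label{lem:simplex}
Let $F=\conv\{p_0,\dots,p_k\}$ be a simplex. For $y=\sum_it_ip_i\in F$ in barycentric coordinates, put $V(y)=\sum_it_i|p_i-y|^2$. Then, for every point $c$,
\[
\int_FV(y)\,dy\le(k+1)\int_F|y-c|^2\,dy .
\]
\end{lemma}

\begin{proof}
Translate so that $\sum_ip_i=0$, put $S=\sum_i|p_i|^2$, and let $y$ be uniform in $F$. From $\E[t_it_j]=\frac{1+\delta_{ij}}{(k+1)(k+2)}$ we get $\E|y|^2=\frac{S}{(k+1)(k+2)}$. Therefore
\[
\E V=\frac S{k+1}-\E|y|^2=(k+1)\E|y|^2\le(k+1)\E|y-c|^2 .\qedhere
\]
\end{proof}

Finally, we quote M\"uller's formula \cite{Muller} (see also \cite{GHK}).

\begin{lemma}[M\"uller]\label{lem:muller}
For the random polytope $P_{n,N}$ of Corollary \ref{cor:random},
\[
\lim_{N\to\infty}N^{2/d}\,\frac{\E|B_n\setminus P_{n,N}|}{|B_n|}=\frac{n\lambda_n}2\cdot\frac{d}{d+2}\cdot\frac{\Gamma(n+1+2/d)}{n!}.
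\]
\end{lemma}

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:random}}

\subsection{The upper bound}
Let $P=P_{n,N}$ with $N\ge n+1$, and put
\[
\alpha=1-\frac{|P|}{|B_n|},\qquad \beta=\int(1-h_P)\,d\sigma .
\]
For each interior point $z$, Jensen's inequality gives
\[
\frac{|P^z|}{|B_n|}=\int\big(h_P(u)-\langle z,u\rangle\big)^{-n}\,d\sigma(u)\ge(1-\beta)^{-n}\ge1+n\beta .
\]
Hence $\Delta(P)\le\alpha-n\beta+n\alpha\beta$.

A spherical cap of height $t$ has measure asymptotic to $(2t/\lambda_n)^{d/2}$ as $t\to0$. Its measure is at least a dimensional multiple of $t^{d/2}$ for all $t\le2$. So, for fixed $u$, the variable $N^{2/d}(1-h_P(u))$ converges in distribution, with all moments, to $\frac12\lambda_nZ^{2/d}$, where $Z$ is a standard exponential variable. It follows that $N^{2/d}\E\beta\to\frac12\lambda_n\Gamma(1+2/d)$ and that $N^{4/d}\E\beta^2$ is bounded. Since $\E\alpha^2\le\E\alpha\to0$, the Cauchy--Schwarz inequality gives $N^{2/d}\E[\alpha\beta]\to0$. By Lemma \ref{lem:muller},
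\begin{equation}\label{eq:upper}
\begin{aligned}
\limsup_{N\to\infty}N^{2/d}\,\E[\Delta(P_{n,N})]
&\le\frac{n\lambda_n}2\left(\frac d{d+2}\cdot\frac{\Gamma(n+1+2/d)}{n!}-\Gamma\Big(1+\frac2d\Big)\right)\\
&=\ln n+\gamma-1+O\Big(\frac{\ln^2n}n\Big).
\end{aligned}
\end{equation}
Here we used $\Gamma(n+1+2/d)/n!=n^{2/d}(1+O(n^{-2}))$ and $\Gamma(1+2/d)=1-2\gamma/d+O(n^{-2})$.

\subsection{Normalizing a near-maximizer}
For each large $N$, choose a polytope $P=P_N$ with at most $N$ vertices and $\Delta(P)\le\Delta(n,N)+N^{-3}$. Since $\Delta$ is continuous, we may take $P$ to be simplicial, by a small perturbation of the vertices. By \eqref{eq:upper}, $\Delta(P)\to0$.

Among the affine images of $P$ with $\int h_P\,d\sigma=1$, choose one of maximal volume. This is the minimal mean width position; see \cite{GM}. Translate it so that its Steiner point is the origin.

\begin{lemma}\label{lem:position}
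In this position, $h_P$ has no spherical harmonics of degree $1$ or $2$, and $P\to B_n$ as $N\to\infty$.
\end{lemma}

\begin{proof}
The component of degree $1$ vanishes by the choice of origin. Let $A$ be a symmetric matrix of trace zero. Integration in polar coordinates gives
\[
\int h_P(e^{tA}u)\,d\sigma(u)=\int h_P(u)\,|e^{-tA}u|^{-n-1}\,d\sigma(u).
\]
The left side is minimal at $t=0$. Differentiating the right side gives $\int h_P(u)\langle Au,u\rangle\,d\sigma=0$, so the component of degree $2$ vanishes.

The bodies $P$ contain $0$ and have fixed mean width, so they are uniformly bounded. By John's theorem and the choice of position, $|P|\ge n^{-n}|B_n|$. Every subsequential limit $K$ is thus a convex body with $\Delta(K)=0$, and hence an ellipsoid \cite{Petty}. Applying to this subsequence an affine map that takes $K$ to $B_n$, we see from maximality that $|K|\ge|B_n|$. As $\int h_K\,d\sigma=1$, the equality case of Urysohn's inequality shows that $K$ is a unit ball. Its Steiner point is $0$, so $K=B_n$.
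\end{proof}

Put $v:=\int(h_P-1)^2\,d\sigma$. Spherical harmonics of degree at least $3$ have Laplace eigenvalue at least $3(n+1)$. Therefore $3(n+1)v\le X_0\le W$. By Taylor's formula,
\[
\int h_P^n\,d\sigma=1+\binom n2v+o(W),\qquad \int h_P^{-n}\,d\sigma=1+\binom{n+1}2v+o(W).
\]
Using $\min_z|P^z|\le|P^\circ|$, \eqref{eq:gap} and $W\to0$, we obtain
\begin{equation}\label{eq:deficit}
\Delta(P)\ge\sum_kX_k-n^2v-o(W).
\end{equation}

\subsection{Absorbing the variance of the support function}
The term $n^2v$ may be comparable to $W$. To preserve the leading constant, we must charge it mainly to faces whose dimension is proportional to $n$. The following lemma makes this possible.

\begin{lemma}\label{lem:poincare}
Uniformly in $\theta\in(0,1)$,
\[
3(n+1)v\le\sum_k\binom dk\theta^k(1-\theta)^{d-k}\,W_k+o(W).
\]
\end{lemma}

\begin{proof}
Let $Q=\theta P+(1-\theta)B_n$ and $g=(\rho_Q-1+\theta)/\theta$. Since $\theta\rho_P+1-\theta\le\rho_Q\le h_Q$, we have $\rho_P\le g\le h_P$. By \eqref{eq:gap},
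\begin{equation}\label{eq:L2}
\|g-h_P\|_2^2\le\|h_P-\rho_P\|_\infty\|h_P-\rho_P\|_1=o(W).
\end{equation}

The boundary of $Q$ is the union of the orthogonal products $\theta F+(1-\theta)\nu(F)$, which overlap in null sets. Hence its surface measure, divided by $|\partial B_n|$, is the image of $\sum_k\binom dk\theta^k(1-\theta)^{d-k}\Theta_k$ under $(y,u)\mapsto z=\theta y+(1-\theta)u$. The outer normal at $z$ is $u$. Radial projection onto $\Sp$ has Jacobian $\langle z,u\rangle/|z|^n=1+o(1)$, and
\[
|\nabla\rho_Q|\Big(\frac z{|z|}\Big)=|z|\,\frac{|z-\langle z,u\rangle u|}{\langle z,u\rangle}=(1+o(1))\,\theta\,|\xi+\eta| .
\]
Both error terms are uniform in $\theta$. Consequently,
\[
\int|\nabla g|^2\,d\sigma=\sum_k\binom dk\theta^k(1-\theta)^{d-k}\,W_k+o(W).
\]

Let $\Pi$ be the orthogonal projection onto the harmonics of degree at least $3$. Then $\int|\nabla g|^2\,d\sigma\ge3(n+1)\|\Pi g\|_2^2$. By Lemma \ref{lem:position}, $\|\Pi h_P\|_2^2=v\le W$, so \eqref{eq:L2} gives $\|\Pi g\|_2^2=v+o(W)$.
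\end{proof}

\begin{lemma}\label{lem:lower}
Let $\omega_k=\dfrac{(n-k)(n-k+1)}{(n+1)(n+2)}$. Then
\[
(1+o(1))\,\Delta(P)\ \ge\ \max\Big\{\frac13\sum_kY_k,\ \sum_k\omega_kY_k\Big\}.
\]
\end{lemma}

\begin{proof}
Integrating Lemma \ref{lem:poincare} against $d\theta$ gives $3(n+1)v\le W/n+o(W)$, and so $n^2v\le W/3+o(W)$. By \eqref{eq:bal1}, both $\sum X_k$ and $\sum Y_k$ equal $W/2+o(W)$. Hence \eqref{eq:deficit} gives $\Delta(P)\ge W/6-o(W)$. This proves the first bound. It also shows that any term which is $o(W)$ is $o(\Delta(P))$.

Next, integrate Lemma \ref{lem:poincare} against $6\theta(1-\theta)\,d\theta$. With $M=(n+1)(n+2)$, the coefficient of $W_k$ becomes $6a_kb_k/(nM)$. Thus
\[
n^2v\le\frac2M\sum_ka_kb_kW_k+o(W).
\]
Since $a_k+b_k=n+1$, we have
\[
M=(a_k+b_k)(a_k+b_k+1)\ge2a_kb_k+b_k(b_k+1).
\]
Now \eqref{eq:deficit} and \eqref{eq:bal2} yield
\[
M\Delta(P)\ge\sum_kb_k(b_k+1)X_k-2\sum_ka_kb_kY_k-o(W)=\sum_kb_k(b_k+1)Y_k-o(W).\qedhere
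\]
\end{proof}

\subsection{Faces of every dimension are large}
The bound on the number of vertices enters through the next lemma. Let $r:=\lambda_n^{1/2}N^{-1/d}$, so that $N|B_d|r^d=|\partial B_n|$.

\begin{lemma}\label{lem:large}
For every $1\le k\le d$,
\[
\sqrt{(k+1)Y_k}+\sum_{j=k+1}^d\frac{\sqrt{Y_j}}j\ \ge\ (1-o(1))\,\frac dn\,r .
\]
\end{lemma}

\begin{proof}
Let $\delta(y)$ be the distance from $y$ to the vertex set of $P$, and put $R_j=\int\delta\,d\Theta_j$.

Fix a vertex $p$. At all boundary points within distance $r$ of $p$, the outer unit normals equal $p/|p|+o(1)$, uniformly in $p$. Orthogonal projection onto $p^\perp$ is therefore injective on this part of $\partial P$, with Jacobian $1-o(1)$. Summing over the vertices gives $\Theta_d(\delta\le t)\le(1+o(1))(t/r)^d$, uniformly for $t\le r$. Hence
\begin{equation}\label{eq:Rd}
R_d\ge\int_0^r\big(1-(t/r)^d-o(1)\big)\,dt=(1-o(1))\,\frac dn\,r .
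\end{equation}

Apply \eqref{eq:identity} to $f=\delta$. Here $D_\xi f=0$ and $|D_\eta f|\le|\eta|$, so the Cauchy--Schwarz inequality gives
\[
R_j\le(1+o(1))\Big(R_{j-1}+\frac{\sqrt{Y_j}}j\Big),\qquad 1\le j\le d .
\]
On each face we have $\delta^2\le V$, with $V$ as in Lemma \ref{lem:simplex}. That lemma, with $c=c_F$, shows that $R_k\le(1+o(1))\sqrt{(k+1)Y_k}$. Combine these inequalities with \eqref{eq:Rd}.
\end{proof}

\subsection{Concluding the proof}
Let $m=\lfloor n/2\rfloor$ and $L=\sum_{k=1}^m\frac1{k+1}$. Then $L\geq\frac12$ and $L=\ln n+O(1)$. Divide the inequality of Lemma \ref{lem:large} by $k+1$ and sum over $1\le k\le m$. Since $\sum_{k=1}^{j-1}\frac1{k+1}\le\ln j$, we get
\[
(1-o(1))\,\frac dn\,rL\le\sum_{k=1}^m\Big(\frac1{\sqrt{k+1}}+\frac{\ln k}k\Big)\sqrt{Y_k}+\sum_{k=m+1}^d\frac{\ln k}k\sqrt{Y_k}.
\]
By the Cauchy--Schwarz inequality and Lemma \ref{lem:lower}, the right side is at most
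\[
(1+o(1))\big(\sqrt{S_1}+\sqrt{S_2}\big)\sqrt{\Delta(P)},
\]
where
\[
S_1=\sum_{k=1}^m\frac1{\omega_k}\Big(\frac1{\sqrt{k+1}}+\frac{\ln k}k\Big)^2,\qquad S_2=3\sum_{k>m}\frac{\ln^2k}{k^2}.
\]
For $k\le m$ we have $1/\omega_k\le1+C(k+1)/n$. The series $\sum k^{-3/2}\ln k$ and $\sum k^{-2}\ln^2k$ converge, so $S_1\le L+C$. Also $S_2\le C\ln^2n/n$. Therefore $(\sqrt{S_1}+\sqrt{S_2})^2\le L+C_1$ for an absolute constant $C_1$. Since $\lambda_n\ge1$ and $N^{-3}=o(N^{-2/d})$, we conclude that
\begin{equation}\label{eq:final}
\liminf_{N\to\infty}N^{2/d}\Delta(n,N)\ge\Big(1-\frac1n\Big)^2\frac{L^2}{L+C_1}\ge\ln n-C .
\end{equation}
Together with \eqref{eq:upper}, this proves Theorem \ref{thm:main}. The middle term of \eqref{eq:final} is also bounded below by a positive absolute constant, so dividing \eqref{eq:upper} by it proves Corollary \ref{cor:random}. \qed

\section{Proof of Theorem \ref{thm:ratio} and Corollary \ref{cor:deldiv}}

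\subsection{The comparison inequality}
Perturbing the vertices along the sphere changes the ratio in Theorem \ref{thm:ratio} by as little as we wish. So we may assume that $P=P_i$ is simplicial.

Since the vertices are unit vectors, the function $V$ of Lemma \ref{lem:simplex} equals $1-|y|^2$ on every face. Put $V_k=\int V\,d\Theta_k$, and note that $V_0=0$. Identity \eqref{eq:identity} with $f=V$ reads
\begin{equation}\label{eq:V}
(1+o(1))V_{k-1}=V_k-\frac2kY_k,\qquad 1\le k\le d .
\end{equation}
By Lemma \ref{lem:simplex}, $Y_k\ge V_k/(k+1)$. The right side of \eqref{eq:V} is therefore at most $\frac{(k-1)(k+2)}{k(k+1)}V_k$. Downward induction gives
\begin{equation}\label{eq:Vmono}
V_k\le(1+o(1))\,\frac k{k+2}\cdot\frac{d+2}d\,V_d .
\end{equation}
From \eqref{eq:V} we also have $Y_k\le kV_k/2$. Hence $W/V_d$ stays bounded, by \eqref{eq:bal1}. Using \eqref{eq:bal1} and \eqref{eq:V} once more and summing by parts,
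\begin{equation}\label{eq:sumX}
\sum_kX_k=\sum_{k=1}^d\frac k2(V_k-V_{k-1})+o(V_d)=\frac n2V_d-\frac12\sum_{k=1}^dV_k+o(V_d).
\end{equation}

Radial projection from $\partial P$ to $\Sp$ has Jacobian $1+o(1)$, so
\[
\frac{|B_n\setminus P|}{|B_n|}=\int(1-\rho_P^n)\,d\sigma=\frac n2V_d+o(V_d).
\]
By this, \eqref{eq:gap} and \eqref{eq:sumX},
\[
\frac{|P^\circ\setminus B_n|}{|B_n|}=\int(h_P^{-n}-1)\,d\sigma=(1+o(1))\int(1-h_P^n)\,d\sigma=\frac12\sum_{k=1}^dV_k+o(V_d).
\]
Dividing and applying \eqref{eq:Vmono}, we obtain
\[
\frac{|P^\circ\setminus B_n|}{|B_n\setminus P|}\le\frac{d+2}{nd}\sum_{k=1}^d\frac k{k+2}+o(1)=c_n+o(1).
\]
This proves Theorem \ref{thm:ratio}. \qed

\subsection{The tiling and triangulation numbers}
Let $P_N$ attain the minimum in \eqref{eq:del}. Then $P_N\to B_n$, and for large $N$ we may assume that its vertices lie on $\Sp$, by moving them radially outward. The polytope $P_N^\circ$ contains $B_n$ and has at most $N$ facets. So \eqref{eq:div}, \eqref{eq:del} and Theorem \ref{thm:ratio} give $\divv_{n-1}\le c_n\dell_{n-1}$. Equality holds for $n=2,3$, because $c_2=\frac12=\divv_1/\dell_1$ and $c_3=\frac59=\divv_2/\dell_2$.

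For the lower bound, Lemma \ref{lem:muller} and Stirling's formula give
\[
\dell_{n-1}\le|B_d|^{-2/d}\,\frac d{d+2}\cdot\frac{\Gamma(n+1+2/d)}{n!}=(2\pi e)^{-1}(n+3\ln n)+O(1).
\]
With \eqref{eq:HK}, this shows that $\divv_{n-1}/\dell_{n-1}\ge1-(2\ln n+C)/n$. On the other hand, $H_{n+1}=\ln n+\gamma+O(1/n)$ gives
\begin{equation}\label{eq:cn}
c_n=1-\frac{2(\ln n+\gamma-2)}n+O\Big(\frac{\ln n}{n^2}\Big).
\end{equation}
Corollary \ref{cor:deldiv} follows. \qed

\end{document}
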